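\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Bohnenblust--Hille inequality for the Furstenberg set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider trigonometric polynomials with frequencies in a finitely generated multiplicative semigroup of rank $k$, such as the Furstenberg set $\{2^a3^b\}$. We prove that, for every $p>2k/(k+1)$, the $\ell^p$ norm of the coefficients of such a polynomial of degree $M$ is at most its uniform norm times a power of $\log\log M$, and that the exponent $2k/(k+1)$ cannot be lowered. This determines the growth exponent of the Sidon constants of these semigroups. It also answers, with the best possible exponent but up to a logarithmic weight, the question of Fan, Queff\'elec, and Queff\'elec whether the Furstenberg set is $p$-Sidon.
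\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Furstenberg set}
A bounded function with a very sparse spectrum cannot owe much to cancellation. A set of integers is called \emph{$p$-Sidon} if every $f\in L^\infty(\T)$ with spectrum in that set has $\widehat f\in\ell^p$. Every set is $2$-Sidon, and by a classical theorem of Sidon the powers of $3$ are $1$-Sidon. In between, the sums of $k$ distinct powers of $3$ are $p$-Sidon exactly for $p\geq p_k$, where
\[ p_k=\frac{2k}{k+1} \]
is the exponent in the inequalities of Littlewood~\cite{Littlewood} and Bohnenblust--Hille~\cite{BH}; see \cite{EdwardsRoss,JohnsonWoodward,Blei}.

What happens when sums are replaced by products? The basic example is the set $\{2^a3^b\}$, familiar from Furstenberg's work~\cite{Furstenberg} on the maps $\times2$ and $\times3$. Series with these frequencies are well understood on average. Gundy and Varopoulos~\cite{GV} proved that their $L^q$ norms are equivalent for all finite $q$, and Philipp~\cite{Philipp} proved a law of the iterated logarithm. Their uniform norms are harder to reach, since there is no longer a product of independent variables in the background. Fan, Queff\'elec, and Queff\'elec~\cite[\S1]{FQQ} observe that the density of the Furstenberg set points to the exponent $4/3$, and they leave open whether it is $p$-Sidon for any $p<2$. We know of no published improvement on the trivial estimate $\|\widehat f\|_2\leq\|f\|_\infty$.

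\subsection{The critical exponent}
Throughout, $S=\{s_1<s_2<\cdots\}$ is a finitely generated multiplicative semigroup of positive integers, and $k\geq2$ is the rank of the subgroup of $\mathbb Q_{>0}$ that it generates. The Furstenberg set has $k=2$ and $p_k=4/3$, while the $Z$-smooth integers have $k=\pi(Z)$.

Our first main result shows that $S$ obeys the Bohnenblust--Hille inequality at every exponent above $p_k$, with a constant that depends on the degree only through an iterated logarithm.

\begin{thm}\label{thm1}
Let $M\geq16$.
\begin{enumerate}
\item\label{thm1-upper} For every $p>p_k$ there is a constant $C=C(S,p)$ such that every trigonometric polynomial $f$ with spectrum in $S\cap[1,M]$ satisfies
\[ \|\widehat f\|_p\leq C(\log\log M)^{C}\,\|f\|_\infty. \]
\item\label{thm1-lower} There is a nonzero trigonometric polynomial $f$ with spectrum in $S\cap[1,M]$ such that, for $1\leq p<p_k$ and $M$ sufficiently large,
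\[ \|\widehat f\|_p\gg_S(\log M)^{k(1/p-1/p_k)}\,\|f\|_\infty. \]
\end{enumerate}
\end{thm}

No assumption is made on the coefficients or on the way the spectrum sits inside $S$. For example, take \emph{any} $N$ elements of the Furstenberg set below $\exp\exp(N^{o(1)})$ and \emph{any} unimodular coefficients. Then the uniform norm of the resulting sum is at least $N^{3/4-o(1)}$.

\subsection{Bounded functions and Sidon constants}
Let $\sigma_N$ denote the Sidon constant of $\{s_1,\dots,s_N\}$, that is, the least constant such that $\|\widehat f\|_1\leq\sigma_N\|f\|_\infty$ for all $f$ with spectrum in this set. Trivially $\sigma_N\leq N^{1/2}$.

\begin{thm}\label{thm2}
\leavevmode
\begin{enumerate}
\item\label{thm2-sidon} For every $\varepsilon>0$,
\[ N^{\frac{k-1}{2k}}\ll_S\sigma_N\ll_{S,\varepsilon}N^{\frac{k-1}{2k}+\varepsilon}. \]
\item\label{thm2-weighted} For every $p>p_k$ there is a constant $C=C(S,p)$ such that every $f\in L^\infty(\T)$ with spectrum in $S$ satisfies
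\begin{equation}\label{weighted}
\sum_{n\geq1}\frac{|\widehat f(s_n)|^p}{(\log 3n)^{C}}<\infty.
\end{equation}
For every $1\leq p<p_k$ there is a continuous $f$ with spectrum in $S$ for which this series diverges for all $C$.
\end{enumerate}
\end{thm}

We stress that we do \emph{not} prove that $S$ is $p$-Sidon for $p>p_k$, which would be \eqref{weighted} with $C=0$. Remark~\ref{remark-loss} identifies the two steps responsible for the weight.

\subsection{The method and its sources}
We sort the frequencies into rows according to their valuation at a prime $\ell$. As in \cite{GV}, the rows are martingale differences, so one can test $f$ against a Riesz product with one factor for each row. The difficulty is that each factor changes the distribution of the other rows, and might make them small or spiky.

Two devices prevent this. First, the frequencies in a row are distinct modulo a small power of $\ell$, so they remain orthogonal on the cosets of a small subgroup of $\T$. Orthogonality of this kind is the idea behind Host's theorem on normal numbers~\cite{Host}. Second, we construct test functions that are bounded in a high $L^r$ norm on every such coset, and that retain half of their coefficient mass under \emph{every} measure of moderate entropy. This is the main new step. It rests on the observation that translations of order a power of a second prime can fix one cluster of frequencies while acting on another as an almost uniform rotation.

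\subsection{Organization of the paper}
Section~\ref{sec-prelim} gathers the analytic and arithmetic tools. In section~\ref{sec-select}, we extract from an arbitrary set of frequencies a large subset with a tree structure. The test functions are built on this tree in section~\ref{sec-test}. In section~\ref{sec-final}, we form the Riesz product and prove Theorems~\ref{thm1} and~\ref{thm2}.

\subsection{Notation}
We put $\T=\mathbb R/\Z$ and $e(x)=e^{2\pi ix}$. Integrals are over $\T$ with respect to Lebesgue measure, and $\ord_\ell$ is the $\ell$-adic valuation. An even integer $r\geq4$ is fixed throughout and will be chosen at the end. Unless stated otherwise, the constants $c_1,c_2,\dots$ and those implied by $\ll$ and $\mathrm O(\cdot)$ depend only on $S$ and $r$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Averages over finite subgroups}
For a positive integer $Q$, let
\[ \Av_QF(x)=\frac1Q\sum_{u\bmod Q}F\Big(x+\frac uQ\Big). \]
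This is the projection onto the frequencies divisible by $Q$, that is, onto the functions of period $1/Q$. Given a prime $\ell$, we write $\E_i=\Av_{\ell^i}$. We say that $F$ is \emph{of order $i$} if $\E_iF=F$ and $\E_{i+1}F=0$. Functions of distinct orders are reversed martingale differences, so Azuma's inequality takes the following form.

\begin{prop}[\cite{Azuma}]\label{azuma}
If $\varphi_i$ are finitely many bounded real functions, with $\varphi_i$ of order $i$, then for every $\lambda>0$,
\[ \int\exp\Big(\lambda\sum_i\varphi_i\Big)\leq\exp\Big(\frac{\lambda^2}2\sum_i\|\varphi_i\|_\infty^2\Big). \]
\end{prop}

For a bounded positive probability density $P$, let $\Ent(P)=\int P\log P$. By Jensen's inequality, every bounded real $\Psi$ satisfies the standard entropy inequality
\begin{equation}\label{entropy}
\int\Psi P\leq\Ent(P)+\log\int e^{\Psi}.
\end{equation}

The next lemma compares an average over a subgroup with the full integral.

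\begin{lem}\label{riemann}
Let $g,Q\in\mathbb N$, and let $\Psi$ be a real function of period $1/g$ with Lipschitz constant at most $Kg$. Then, for all $\lambda>0$ and $x\in\T$,
\[ \Av_Qe^{\lambda\Psi}(x)\leq\exp\Big(\lambda K\frac{\gcd(g,Q)}Q\Big)\int e^{\lambda\Psi}. \]
\end{lem}

\begin{proof}
By periodicity, we may replace $\Av_Q$ by $\Av_{Q'}$, where $Q'$ is the least common multiple of $g$ and $Q$. On an interval of length $1/Q'$, the function $\Psi$ varies by at most $Kg/Q'=K\gcd(g,Q)/Q$.
\end{proof}

\subsection{A pointwise inequality}
We need the usual Taylor expansion behind martingale moment inequalities, with the linear term retained. For $z\in\mathbb C$ and $w>0$, let
\[ \Phi(z,w)=|z|^rw^{1-r/2}, \]
and let $\Phi(0,0)=0$.

\begin{lem}\label{taylor}
There is a constant $c_1\geq1$ with the following property. For $z,z'\in\mathbb C$, $w>0$, and $w'\geq0$, with $z'=0$ if $w'=0$,
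\[ \Phi(z'+z,w'+w)\leq\Phi(z',w')+c_1\Phi(z,w)+r(w'+w)^{1-r/2}\re\big(|z'|^{r-2}\overline{z'}z\big). \]
\end{lem}

\begin{proof}
Expanding the power gives
\[ |z'+z|^r\leq|z'|^r+r\re\big(|z'|^{r-2}\overline{z'}z\big)+2^r\big(|z'|^{r-2}|z|^2+|z|^r\big). \]
Put $\alpha=w/(w'+w)$. Distinguishing whether or not $2^r|z|^2\leq\alpha|z'|^2$, we see that the last term is at most $\alpha|z'|^r+c_1\alpha^{1-r/2}|z|^r$. Now multiply by $(w'+w)^{1-r/2}$ and use $(1+\alpha)(1-\alpha)^{r/2-1}\leq1$.
\end{proof}

\subsection{Coordinates and linear forms in logarithms}
The valuations at the primes dividing the generators of $S$ embed the group generated by $S$ as a lattice of rank $k$. Hence there are primes $\ell_1,\dots,\ell_k$ such that
\[ s\mapsto(\ord_{\ell_1}s,\dots,\ord_{\ell_k}s) \]
is injective on this group, and every other valuation is a fixed rational linear form in these $k$. We identify each $s\in S$ with its image in $\Z^k$. If a nonempty set $X\subset S$ lies in a cube of side $d$, then every valuation varies by $\mathrm O(d)$ on $X$, and so
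\begin{equation}\label{height}
s\leq e^{c_2d}\gcd(X)\qquad(s\in X).
\end{equation}

Let $L$ be the least power of two exceeding $\log_2M$, so that $S\cap[1,M]\subset[0,L)^k$ and $\log L\asymp\log\log M$. Since $S$ contains $k$ multiplicatively independent elements, for large $M$ and $N$ we have
\begin{equation}\label{count}
|S\cap[1,M]|\asymp(\log M)^k,\qquad\log s_N\asymp N^{1/k}.
\end{equation}

Our one Diophantine input is the following special case of Yu's theorem on $\ell$-adic linear forms in logarithms.

\begin{prop}[\cite{Yu}]\label{yu}
Let $\ell,q_1,\dots,q_n$ be distinct primes. There is a constant $C$, depending only on these primes, such that
\[ \ord_\ell\big(q_1^{b_1}\cdots q_n^{b_n}-1\big)\leq C\log B \]
whenever the integers $b_j$ are not all zero and $B\geq\max(3,|b_1|,\dots,|b_n|)$.
\end{prop}

Applying this to $(s/s')^2$, we find an integer $2\leq R\ll\log L$ such that, for $\ell\in\{\ell_1,\dots,\ell_k\}$ and all $s,s'\in S\cap[1,M]$ with $\ord_\ell s=\ord_\ell s'=i$,
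\begin{equation}\label{separation}
\ell^{i+R}\nmid s+s',\qquad\text{and}\qquad\ell^{i+R}\nmid s-s'\ \text{ unless }s=s'.
\end{equation}
For the Furstenberg set, \eqref{separation} is elementary.

\section{Selecting the frequencies}\label{sec-select}

In this section and the next, $\cA$ is an arbitrary subset of $S\cap[1,M]$ with $N\geq N_0$ elements, where $N_0$ is large in terms of $S$ and $r$. We set
\[ D=\lceil N^{1/r^2}\rceil,\qquad\Lambda=\lceil c_3\log N\rceil, \]
with a large constant $c_3$ to be fixed in \eqref{Lambda-choice}.

A \emph{dyadic cube} is a set $\prod_j[y_j,y_j+d)\subseteq[0,L)^k$, where $d\geq1$ is a power of two dividing every $y_j$. We call $y_1,\dots,y_k$ its coordinates. Our goal is the following statement.

\begin{prop}\label{selection}
After a relabeling of $\ell_1,\dots,\ell_k$, there exist a nonempty set $\cE\subseteq\cA$, an integer $0\leq h\leq r^2$, powers of two $1=d_0<\dots<d_h$, and positive integers $m_1,\dots,m_h$ with the following properties. Here $\cB_t$ denotes the family of dyadic cubes of side $d_t$ that meet $\cE$, and $m=m_1\cdots m_h$.
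\begin{enumerate}
\item\label{sel-tree} The family $\cB_h$ consists of one cube. For $t\geq1$, each cube of $\cB_t$ contains at most $D$ cubes of $\cB_{t-1}$, called its children. At most $m_t$ of these have any given first coordinate.
\item\label{sel-gap} Corresponding coordinates of any two cubes of $\cB_t$ are congruent modulo $\Lambda d_t$.
\item\label{sel-rows} The first coordinates of the points of $\cE$ are congruent modulo $R$.
\item\label{sel-size} We have $|\cE|/\sqrt m\gg N^{1/p_k}D^{-1}(\log L)^{-\mathrm O(1)}$.
\end{enumerate}
\end{prop}

We first choose the scales and then the direction.

\begin{lem}\label{tree}
Let $W=2^{k+1}\Lambda^k\log_2(2L)$. There are a set $\cE_0\subseteq\cA$ and powers of two $1=d_0<\dots<d_h$ such that the dyadic cubes of these sides meeting $\cE_0$ satisfy \eqref{sel-gap}, there is only one of side $d_h$, and each one of side $d_t$ with $t\geq1$ has exactly $D$ children. Moreover,
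\[ |\cE_0|=D^h\geq\frac N{2DW^{h+1}}. \]
\end{lem}

\begin{proof}
Let $\cC_0$ consist of the unit cubes at the points of $\cA$ in a most popular class modulo $\Lambda\Z^k$, so that $|\cC_0|\geq N/W$.

Suppose that we have a family $\cC_{t-1}$ of at least $2D$ dyadic cubes of side $d_{t-1}$. As long as $D$ of its members are unused, choose a minimal dyadic cube containing at least $D$ unused members, attach $D$ of them to it, and mark those as used. This happens at least $|\cC_{t-1}|/2D$ times. By minimality, a chosen cube contains fewer than $2^kD$ unused members, so no cube is chosen more than $2^k$ times.

For each chosen cube, retain only the first group attached to it. Then keep the chosen cubes with a most popular side $d_t$, and among them those whose coordinates lie in a most popular class modulo $\Lambda d_t\Z^k$. The resulting family $\cC_t$ has at least $|\cC_{t-1}|/DW$ members.

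We stop at the first $h$ with $|\cC_h|<2D$, so that $N/(W(DW)^h)<2D$. Take one cube of $\cC_h$, and let $\cE_0$ consist of the points that descend from it through the retained attachments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{selection}]
Take $\cE_0$ from Lemma~\ref{tree}. Since $D^h\leq N$, we have $h\leq r^2$. For $s\in\cE_0$, let $B_t(s)$ be the dyadic cube of side $d_t$ containing $s$. Let $\nu_{t,j}(s)$ be the number of children of $B_t(s)$ with the same $j$th coordinate as $B_{t-1}(s)$.

Choose $s\in\cE_0$ uniformly at random. Given $B_t(s)$, the child $B_{t-1}(s)$ is uniform among $D$ possibilities and is determined by its $k$ coordinates. Subadditivity of Shannon entropy therefore gives
\[ \log D\leq\sum_{j=1}^k\frac1{|\cE_0|}\sum_{s\in\cE_0}\log\frac D{\nu_{t,j}(s)}. \]
Summing over $t$, we find a $j$, which we relabel as $1$, such that $\log\prod_t\nu_{t,1}(s)$ has mean at most $(1-1/k)\log D^h$. This quantity is nonnegative, so by Markov's inequality a proportion $\gg1/\log N$ of the points $s\in\cE_0$ satisfy
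\[ \prod_{t=1}^h\nu_{t,1}(s)\leq e\,D^{h(1-1/k)}. \]

By the pigeonhole principle, there are powers of two $m_t$ and a set $\cE$ of such points that satisfies \eqref{sel-rows}, on which $m_t/2<\nu_{t,1}(s)\leq m_t$ for all $t$, and for which
\[ |\cE|\gg\frac{D^h}{R(\log N)^{h+1}},\qquad m\ll D^{h(1-1/k)}. \]
Properties \eqref{sel-tree} and \eqref{sel-gap} are now immediate. Since $N\leq L^k$, each of $R$, $W$, and $\log N$ is $\ll(\log L)^{\mathrm O(1)}$. Thus \eqref{sel-size} follows from the lower bound for $D^h$.
\end{proof}

\section{The test functions}\label{sec-test}

We keep the notation of Proposition~\ref{selection} and take $\ell=\ell_1$ in the definition of $\E_i$. Let $I$ be the set of first coordinates of points of $\cE$. For $i\in I$, let
\[ \cE_i=\{s\in\cE:\ord_\ell s=i\},\qquad T_i=|\cE_i|. \]
(The auxiliary set of Lemma~\ref{tree} will not be used again.) We measure functions by the local norms
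\[ \|F\|_{(i)}(x)=\big(\E_{i+R}|F|^r(x)\big)^{1/r}. \]
This is the normalized $L^r$ norm of $F$ on the coset $x+\ell^{-i-R}\Z$. The section is devoted to the following result.

\begin{prop}\label{test}
There are constants $\beta,c_4>0$ with the following property. For any unimodular numbers $(\omega_s)_{s\in\cE}$, there are continuous weights $w_s:\T\to[0,1]$, of period $\ell^{-i-R}$ for $s\in\cE_i$, such that:
\begin{enumerate}
\item\label{test-flat} the functions $G_i(x)=\sum_{s\in\cE_i}w_s(x)\omega_se(sx)$ satisfy $\|G_i\|_{(i)}\leq\beta\sqrt{T_i}$ everywhere;
\item\label{test-mass} every bounded positive probability density $P$ with $\Ent(P)\leq c_4|\cE|/(D^{r+2}m)$ satisfies
\[ \sum_{s\in\cE}\int w_sP\geq\frac{|\cE|}2. \]
\end{enumerate}
\end{prop}

\subsection{Construction of the weights}
For $B\in\cB_t$, let $T_{B,i}=|B\cap\cE_i|$ and $g_B=\gcd(B\cap\cE)$. Only pairs $(B,i)$ with $T_{B,i}>0$ are considered below. The first coordinate of a dyadic cube determines those of the dyadic cubes containing it, so Proposition~\ref{selection}\eqref{sel-tree} gives
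\begin{equation}\label{multiplicity}
T_{B,i}\leq m_1\cdots m_t,\qquad\#\{B\in\cB_t\text{ with a given first coordinate}\}\leq m_{t+1}\cdots m_h.
\end{equation}

Define $b>1$ by $b^r=4r^2c_1^{k-1}$. If $B\in\cB_0$ is the unit cube at $s\in\cE_i$, put $F_{B,i}(x)=\omega_se(sx)$. For $B\in\cB_t$ with $t\geq1$, put
\begin{equation}\label{recursion}
U_{B,i}=\sum_CF_{C,i},\qquad\theta_{B,i}=\min\bigg(1,\frac{b^t\sqrt{T_{B,i}}}{\|U_{B,i}\|_{(i)}}\bigg),\qquad F_{B,i}=\theta_{B,i}U_{B,i},
\end{equation}
where $C$ runs over the children of $B$ that meet $\cE_i$, and $\theta_{B,i}=1$ where the denominator vanishes. The function $\theta_{B,i}$ has period $\ell^{-i-R}$. By induction, $F_{B,i}$ is of order $i$, has period $1/g_B$, and satisfies
\begin{equation}\label{F-bound}
|F_{B,i}|\leq T_{B,i},\qquad\|F_{B,i}\|_{(i)}\leq b^t\sqrt{T_{B,i}}.
\end{equation}

On each coset of $\ell^{-i-R}\Z$, the passage from $U_{B,i}$ to $F_{B,i}$ is the radial retraction onto a ball. Such a retraction is $2$-Lipschitz in any normed space. Hence, by induction and \eqref{height},
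\begin{equation}\label{F-lip}
\|F_{B,i}(\cdot+y)-F_{B,i}\|_{(i)}\leq2^t\cdot2\pi|y|\sum_{s\in B\cap\cE_i}s\ll Ne^{c_2d_t}g_B|y|.
\end{equation}

For $s\in\cE_i$, let $w_s$ be the product of the functions $\theta_{B,i}$ over the cubes $B\in\cB_1\cup\dots\cup\cB_h$ containing $s$. Then $G_i=F_{B,i}$ for the single cube $B\in\cB_h$, and Proposition~\ref{test}\eqref{test-flat} holds with $\beta=b^{r^2}$. It remains to show that the retractions are seldom active.

\subsection{Isolating the linear terms}
Fix $1\leq t\leq h$, $B\in\cB_t$, and $i$. The children of $B$ that meet $\cE_i$ share their first coordinate, so they are distinguished by the remaining ones.

Group these children by their second coordinate, and add up the groups in decreasing order of that coordinate. At each addition apply Lemma~\ref{taylor}, giving each $F_{C,i}$ the weight $T_{C,i}$. Repeat this inside each group with the third coordinate, and so on. After $k-1$ rounds the groups are single children, and we have shown that
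\begin{multline}\label{expanded}
\Phi(U_{B,i},T_{B,i})\leq c_1^{k-1}\sum_C\Phi(F_{C,i},T_{C,i})\\
+\sum_C\sum_{j=2}^k\kappa_{C,j,i}\re\big(|Z_{C,j,i}|^{r-2}\overline{Z_{C,j,i}}\,F_{C,i}\big).
\end{multline}
Here $Z_{C,j,i}$ is the sum of $F_{C',i}$ over the children $C'$ that agree with $C$ in the first $j-1$ coordinates and have a strictly larger $j$th coordinate. The coefficient is
\[ \kappa_{C,j,i}=rc_1^{j-2}V_{C,j,i}^{1-r/2}, \]
where $V_{C,j,i}$ is the sum of $T_{C',i}$ over the children $C'$ that agree with $C$ in the first $j-1$ coordinates and have a $j$th coordinate at least as large. By \eqref{F-bound} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Z-bound}
\|Z_{C,j,i}\|_{(i)}\ll\sqrt{DV_{C,j,i}},\qquad1\leq T_{C,i}\leq V_{C,j,i}\leq T_{B,i}.
\end{equation}

We introduce a second variable, which translates the factor $F_{C,i}$ alone:
\[ \varphi_{C,j,i}(x,y)=\kappa_{C,j,i}\,\E_{i+R}\Big[\re\big(|Z_{C,j,i}|^{r-2}\overline{Z_{C,j,i}}\,F_{C,i}(\cdot+y)\big)\Big](x). \]
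H\"older's inequality, \eqref{F-bound}, and \eqref{Z-bound} show that, for all $x$ and $y$,
\begin{equation}\label{phi-bound}
|\varphi_{C,j,i}(x,y)|\ll D^{r/2}T_{B,i}.
\end{equation}
Finally, put
\[ \Psi_{C,j}(x)=\sum_i\varphi_{C,j,i}(x,0),\qquad\Psi_B=\sum_{C,j}\Psi_{C,j},\qquad\Psi^{(t)}=\sum_{B\in\cB_t}\Psi_B. \]

Wherever $\theta_{B,i}<1$, we have $\E_{i+R}\Phi(U_{B,i},T_{B,i})>b^{tr}T_{B,i}$. On the other hand, $\E_{i+R}\Phi(F_{C,i},T_{C,i})\leq b^{(t-1)r}T_{C,i}$ everywhere. Applying $\E_{i+R}$ to \eqref{expanded}, summing over $B$ and $i$, and recalling the choice of $b$, we obtain
\begin{equation}\label{active}
\sum_{B\in\cB_t}\sum_iT_{B,i}\mathbf 1_{\{\theta_{B,i}<1\}}\leq\frac{|\cE|}{4r^2}+b^{-tr}\Psi^{(t)}.
\end{equation}

\subsection{Concentration of the linear terms}
The following lemma is the heart of the argument.

\begin{lem}\label{concentration}
If $c_3$ is sufficiently large, then for all $1\leq t\leq h$ and $\lambda>0$,
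\[ \log\int e^{\lambda\Psi^{(t)}}\leq c_5\lambda^2D^{r+2}m|\cE|+\frac{\lambda k}N. \]
\end{lem}

\begin{proof}
We begin with two Lipschitz estimates. Each $\varphi_{C,j,i}$ is a bounded multiple of the real part of an average of a product of $r$ factors, each of modulus at most $N$. There are at most $kN$ triples $(C,j,i)$. Thus \eqref{F-lip} and H\"older's inequality show the following, with $K(d)=c_6N^{r+1}e^{c_2d}$:
\begin{itemize}
\item for fixed $x$, the function $y\mapsto\sum_i\varphi_{C,j,i}(x,y)$ has period $1/g_C$ and Lipschitz constant at most $K(d_{t-1})g_C$;
\item the function $\Psi_B$ has period $1/g_B$ and Lipschitz constant at most $K(d_t)g_B$.
\end{itemize}
The constant $c_6$ does not depend on $c_3$. We fix $c_3$ so large that
\begin{equation}\label{Lambda-choice}
K(d)\,2^{-(\Lambda-1)d}\leq N^{-2}\qquad\text{for all }d\geq1.
\end{equation}

\emph{One child.} Fix $B$, $C$, and $j$. Let $a$ be the $j$th coordinate of $C$, and put $Q=\ell_j^{a+\Lambda d_{t-1}}$. By Proposition~\ref{selection}\eqref{sel-gap}, $Q$ divides $g_{C'}$ for every child $C'$ whose $j$th coordinate exceeds $a$. Hence every $Z_{C,j,i}$ has period $1/Q$, and
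\[ \Psi_{C,j}(x+y)=\sum_i\varphi_{C,j,i}(x,y)\qquad(y\in Q^{-1}\Z). \]
In contrast, $\ord_{\ell_j}g_C<a+d_{t-1}$, so that $\gcd(g_C,Q)/Q\leq2^{-(\Lambda-1)d_{t-1}}$. Lemma~\ref{riemann} in the variable $y$, together with \eqref{Lambda-choice}, gives
\[ \Av_Qe^{\lambda\Psi_{C,j}}(x)\leq e^{\lambda/N^2}\int\exp\Big(\lambda\sum_i\varphi_{C,j,i}(x,y)\Big)\,\mathrm dy. \]
For fixed $x$, the function $y\mapsto\varphi_{C,j,i}(x,y)$ is the real part of a linear combination of translates of $F_{C,i}$, so it is of order $i$. We apply Proposition~\ref{azuma} with the bound \eqref{phi-bound} and integrate over $x$. This yields
\[ \log\int e^{\lambda\Psi_{C,j}}\leq\frac\lambda{N^2}+\mathrm O\Big(\lambda^2D^r\sum_iT_{B,i}^2\Big). \]

\emph{One cube.} Let $n_B\leq kD$ be the number of pairs $(C,j)$ belonging to $B$. By H\"older's inequality with $n_B$ equal exponents,
\begin{equation}\label{one-cube}
\log\int e^{\lambda\Psi_B}\leq\frac{\lambda n_B}{N^2}+\mathrm O\Big(\lambda^2D^{r+2}\sum_iT_{B,i}^2\Big).
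\end{equation}

\emph{All cubes.} Let $\mathcal S$ be the family of all cubes of $\cB_t$ with a given first coordinate $a$, and now put $Q=\ell^{a+\Lambda d_t}$. For $B\in\mathcal S$ we have $\gcd(g_B,Q)/Q\leq2^{-(\Lambda-1)d_t}$. We apply H\"older's inequality with $|\mathcal S|$ equal exponents, then Lemma~\ref{riemann}, and then \eqref{one-cube}. This shows that, at every point of $\T$,
\begin{equation}\label{one-slab}
\log\Av_Q\exp\Big(\lambda\sum_{B\in\mathcal S}\Psi_B\Big)\leq\sum_{B\in\mathcal S}\bigg(\frac{\lambda(n_B+1)}{N^2}+\mathrm O\Big(\lambda^2D^{r+2}|\mathcal S|\sum_iT_{B,i}^2\Big)\bigg).
\end{equation}
If $B'\in\cB_t$ has a first coordinate larger than $a$, then $Q\mid g_{B'}$, so $\Psi_{B'}$ has period $1/Q$. We may therefore use \eqref{one-slab} to remove the families $\mathcal S$ from $\int e^{\lambda\Psi^{(t)}}$ one at a time, in increasing order of $a$.

By \eqref{multiplicity}, we always have $|\mathcal S|T_{B,i}\leq m$. Since $\sum_{B,i}T_{B,i}=|\cE|$ and $\sum_B(n_B+1)\leq kN$, the lemma follows.
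\end{proof}

\begin{proof}[Proof of Proposition~\ref{test}]
Only \eqref{test-mass} remains. Apply \eqref{entropy} to $\lambda\Psi^{(t)}$ with $\lambda=(12r^2c_5D^{r+2}m)^{-1}$. By Lemma~\ref{concentration},
\[ \int\Psi^{(t)}P\leq12r^2c_4c_5|\cE|+\frac{|\cE|}{12r^2}+\frac kN\leq\frac{|\cE|}{4r^2}, \]
provided that $c_4$ is small enough and $N_0$ is large enough. Now $1-w_s$ is at most the number of factors of $w_s$ that are less than $1$. Hence \eqref{active} gives
\[ \sum_{s\in\cE}\int(1-w_s)P\leq h\cdot\frac{|\cE|}{2r^2}\leq\frac{|\cE|}2.\qedhere \]
\end{proof}

\section{Bounding the coefficients}\label{sec-final}

We now combine the test functions into a Riesz product. The outcome is a weak-type estimate, from which both theorems follow quickly.

\begin{prop}\label{weak}
Let $f$ have spectrum in $S\cap[1,M]$, and suppose that $N$ of its Fourier coefficients have modulus at least $\tau>0$. Then
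\[ \tau N^{1/p_k-2/r}\ll(\log L)^{\mathrm O(1)}\|f\|_\infty. \]
\end{prop}

\begin{proof}
Since $\tau\leq\|f\|_\infty$, we may assume that $N\geq N_0$. Let $\cA$ be the set of the $N$ frequencies in question. Apply Propositions~\ref{selection} and~\ref{test}, with $\omega_s=\widehat f(s)/|\widehat f(s)|$. For $i\in I$, put
\[ G_i^\flat=G_i\mathbf 1_{\{|G_i|\leq N^{1/r}\beta\sqrt{T_i}\}},\qquad H_i=\re\big(G_i^\flat-\E_{i+1}G_i^\flat\big). \]
Then $H_i$ is of order $i$. Since $T_i\leq m$, Proposition~\ref{test}\eqref{test-flat} gives
\begin{equation}\label{H-bounds}
|H_i|\leq2\beta N^{1/r}\sqrt m,\qquad\E_{i+R}H_i^2\leq\beta^2T_i,\qquad\E_{i+R}|G_i-G_i^\flat|^2\leq\beta^2T_iN^{2/r-1}.
\end{equation}
Define
\[ \gamma=\frac{\min(1/4,\sqrt{c_4})}{\beta D^{r/2+1}N^{1/r}\sqrt m},\qquad P_i=\prod_{j\in I,\ j\geq i}(1+\gamma H_j),\qquad P=P_0. \]
Every factor lies in $[1/2,3/2]$, and induction on $i$ shows that $\E_iP=P_i$. In particular, $P$ is a probability density.

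Let $F$ be bounded and of order $i$. Then $\int FP=\int FP_i$ and $\int FP_{i+1}=0$. If $i\in I$, then $P_{i+1}=P_{i+R}$ by Proposition~\ref{selection}\eqref{sel-rows}. Consequently
\begin{equation}\label{riesz}
\int FP=\begin{cases}\gamma\displaystyle\int\E_{i+R}(FH_i)\,P,&i\in I,\\[4pt]0,&i\notin I.\end{cases}
\end{equation}
Taking $F=H_i$ and using \eqref{H-bounds}, we find that
\[ \Ent(P)\leq\gamma\sum_{i\in I}\int H_iP\leq\gamma^2\beta^2|\cE|\leq\frac{c_4|\cE|}{D^{r+2}m}. \]
So Proposition~\ref{test}\eqref{test-mass} applies to $P$.

Now write $f=\sum_{i\geq0}f_i$, where $f_i$ collects all the terms of $f$ with $\ord_\ell s=i$, whether or not $s\in\cE$. The weights in $G_i$ have period $\ell^{-i-R}$, so \eqref{separation} gives the exact identities
\[ \E_{i+R}(f_i\overline{G_i})=\sum_{s\in\cE_i}w_s|\widehat f(s)|,\qquad\E_{i+R}(f_iG_i)=0,\qquad\E_{i+R}|f_i|^2=\|f_i\|_{L^2}^2. \]
Since $\E_{i+1}f_i=0$, these identities and \eqref{H-bounds} yield
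\[ \E_{i+R}(H_i\re f_i)=\E_{i+R}(\re G_i^\flat\cdot\re f_i)\geq\frac\tau2\sum_{s\in\cE_i}w_s-\beta N^{1/r-1/2}\sqrt{T_i}\,\|f_i\|_{L^2}. \]
We insert this into \eqref{riesz} and sum over $i$, using $\sum_i\sqrt{T_i}\|f_i\|_{L^2}\leq\sqrt N\|f\|_\infty$. The result is
\[ \|f\|_\infty\geq\int(\re f)P\geq\frac{\gamma\tau|\cE|}4-\gamma\beta N^{1/r}\|f\|_\infty\geq\frac{\gamma\tau|\cE|}4-\frac{\|f\|_\infty}4. \]
Thus $\tau|\cE|/\sqrt m\ll D^{r/2+1}N^{1/r}\|f\|_\infty$. By Proposition~\ref{selection}\eqref{sel-size},
\[ \tau N^{1/p_k}\ll D^{r/2+2}N^{1/r}(\log L)^{\mathrm O(1)}\|f\|_\infty. \]
Finally, $D^{r/2+2}\ll N^{1/r}$ because $r\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Given $p>p_k$, choose $r$ so large that $1/p_k-2/r>1/p$. By Proposition~\ref{weak}, the $N$th largest of the numbers $|\widehat f(s)|$ is
\[ \ll N^{-1/p_k+2/r}(\log\log M)^{\mathrm O(1)}\|f\|_\infty. \]
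Summing $p$th powers over $N$ proves \eqref{thm1-upper}.

For \eqref{thm1-lower}, recall the theorem of Salem and Zygmund~\cite{SZ}: for any $N$ distinct frequencies in $[1,M]$, there are signs for which the signed sum of the corresponding exponentials has uniform norm $\mathrm O(\sqrt{N\log M})$. By \eqref{count}, there are therefore polynomials
\begin{equation}\label{random}
g_N(x)=\sum_{n\leq N}\pm e(s_nx)\qquad\text{with}\qquad\|g_N\|_\infty\ll_SN^{1/p_k}.
\end{equation}
Since $\|\widehat{g_N}\|_p=N^{1/p}$, it suffices to take $N=|S\cap[1,M]|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The lower bound in \eqref{thm2-sidon} follows from \eqref{random}. For the upper bound, combine $\|\widehat f\|_1\leq N^{1-1/p}\|\widehat f\|_p$ with Theorem~\ref{thm1} and \eqref{count}, and take $p$ close to $p_k$.

Next, let $p>p_k$, and let $f\in L^\infty(\T)$ have spectrum in $S$. A suitable de la Vall\'ee Poussin mean of $f$ has spectrum in $S\cap[1,2s_N]$, has uniform norm at most $3\|f\|_\infty$, and has the same coefficients as $f$ at $s_1,\dots,s_N$. Theorem~\ref{thm1} gives
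\[ \sum_{n\leq N}|\widehat f(s_n)|^p\ll_{S,p}(\log3N)^{C'}\|f\|_\infty^p \]
for some $C'=C'(S,p)$. Splitting dyadically according to the size of $\log3n$, we obtain \eqref{weighted} with $C=C'+1$.

Finally, let $1\leq p<p_k$ and $0<\varepsilon<1-p/p_k$. Suppose that $\sum_n|\widehat f(s_n)|^pn^{-\varepsilon}$ were finite for every continuous $f$ with spectrum in $S$. By the closed graph theorem, it would then be at most a constant times $\|f\|_\infty^p$. Applied to \eqref{random}, this would bound $N^{1-\varepsilon}$ by a constant times $N^{p/p_k}$, which is false for large $N$. So this series diverges for some continuous $f$, and then the series in \eqref{weighted} diverges for every $C$.
\end{proof}

\begin{remark}\label{remark-loss}
The degree $M$ enters in an essential way only twice: in the choice of a common side $d_t$ in Lemma~\ref{tree}, and through the length $R$ in \eqref{separation}. The second is the more serious. When $N$ is small compared to $\log\log M$, frequencies in one row may be congruent modulo very high powers of $\ell$. Other factors of the Riesz product can then destroy the orthogonality between $G_i$ and the unselected terms of $f_i$. Removing the weight from \eqref{weighted} by this method would require control of that interaction.
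\end{remark}

\end{document}
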